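# Exact selective transport in multimode waveguides with correlated surface disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a stationary, mixing random wall that splits a multimode waveguide exactly into independent one-dimensional channels. The construction covers any bounded range of wave numbers, apart from arbitrarily small neighbourhoods of the cutoffs. The inverse localization length of each channel follows its own prescribed profile, with a uniformly small *relative* error. The windows of transparency and their mobility edges are therefore exact at nonzero disorder, and they can be placed independently for each mode. In particular, the transmittance of arbitrarily long samples can follow any prescribed integer staircase.

## 1. Introduction

This paper has two purposes. The first is to turn the design of selective transport by correlated surface disorder from a lowest-order prediction into an exact result. The second is to remove the constraints that the lowest order imposes between different modes.

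In the Born approximation, the inverse localization length in one dimension is proportional to the power spectrum $W(2k)$ of the disorder. Izrailev and Krokhin [1] used this to design windows of transparency. Izrailev and Makarov [2] reviewed the extension to rough waveguides, where they predicted transparent subsets of modes and a non-monotonic step-wise transmittance. Later work is surveyed in [3].

Such windows are generally only effective ones, because localization returns in higher orders [4]. For stealthy disorder the first nonzero term can be pushed to a high order [5]. A recent calculation for stealthy point scatterers finds a nonzero fourth order, and describes transparency to all orders in stealthy layered media as unsettled [6]. In rough waveguides the predicted gaps have been measured [7], but higher-order scattering was found to be strong [8].

The known exact results are of other kinds. Reflectionless disordered profiles exist that are complex-valued or tuned to a design frequency [9]. Localized defects of a waveguide can be made non-reflecting at given frequencies by the implicit function theorem [10]. Avila [11] constructed one-dimensional ergodic potentials that have absolutely continuous spectrum without being almost periodic. None of these results gives prescribed frequency bands and prescribed channels in an infinitely long rough waveguide.

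Our construction rests on two ideas. A weak grating with several harmonics allows one wall to control every inter-mode transition at every frequency independently. A nonlinear $\bar\partial$-problem then removes the unwanted scattering in all orders at once. We borrow $\bar\partial$-dressing from soliton theory [12], the use of almost analytic functions from [13], and the correction of a wall by the implicit function theorem from [10].

Section 2 states the result. Sections 3–5 construct the wall, Section 6 computes the localization lengths, and Section 7 treats finite samples and gives examples.

## 2. Surface-corrugated waveguide

We use the model of [2], in units where the unperturbed width is $\pi$:

$$
(\partial_x^2+\partial_z^2+k^2)\Psi=0,\qquad \Psi(x,\xi(x))=\Psi(x,\pi)=0. \tag{2.1}
$$

For $N<k<N+1$ there are $N$ propagating modes, with $k_n=\sqrt{k^2-n^2}$. We put $k_{-n}=-k_n$.

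A sample of length $L\ge2$ between flat leads has the wall $\vartheta(x)\vartheta(L-x)\xi(x)$. Here $\vartheta$ is a fixed smooth step, equal to 0 for $x\le0$ and to 1 for $x\ge1$. The transmittance is the sum of the transmission eigenvalues, $T(L)=\sum_nT_n(L)$.

Fix an integer $K\ge2$ and closed intervals $I_N\subset(N,N+1)$ for $1\le N<K$, and let $I$ be their union. On each $I_N$ prescribe arbitrary real $C^\infty$ functions $f_1,\dots,f_N$. Let $g(k)$ be the number of them that vanish at $k$.

**Main result.** *For every $\delta>0$ there are $\epsilon_0,C>0$ such that, for each $0<\epsilon<\epsilon_0$, there is a smooth, stationary, mixing random wall with $\|\xi\|_{C^3}\le\delta$ that has the following properties at every $k\in I$.*

**(i)** *A linear change of amplitudes, bounded together with its inverse uniformly in $x$, splits the propagating field into $N$ uncoupled channels. Channel $n$ has no backscattering at all if $f_n(k)=0$.*

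**(ii)** *The Lyapunov exponent $\gamma_n=L_{loc,n}^{-1}$ of channel $n$ satisfies*

$$
|\gamma_n(k)-\epsilon^2f_n^2(k)|\le C\epsilon^3f_n^2(k). \tag{2.2}
$$

*With a suitable numbering, $-\ln T_n(L)/2L\to\gamma_n(k)$ almost surely.*

**(iii)** *$T(L)\ge g(k)-\delta$ for every realization and every $L$, and $\limsup_{L\to\infty}T(L)\le g(k)$ almost surely.*

The construction has three parameters, $M$, $\mu$ and $\epsilon$, fixed in this order. Positive constants $C,c$ do not depend on $k$, $L$, $\epsilon$ or the realization. Constants implied in $O(\mu)$ and $O(\mu^2)$ are also independent of $\mu$. We write $\hat f(q)=\int e^{-iqs}f(s)\,ds$, and a prime denotes $\partial_s$.

## 3. Equation for the propagating modes

### 3.1. Elimination of evanescent modes

This step is a linear centre-manifold reduction [14]. Describe the wall by a pair $p=(\eta,\nu)$, small in $C^3$:

$$
dx/ds=1+\nu(s),\qquad \xi(x(s))=\eta(s).
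$$

The substitution $z=y+\eta(s)(1-y/\pi)$ turns (2.1) into

$$
(\partial_s^2+\partial_y^2+k^2+\mathcal P(p))\Psi=0,\qquad 0<y<\pi .
$$

The second-order operator $\mathcal P(p)$ has coefficients that are analytic in $\eta,\eta',\eta'',\nu,\nu'$ and vanish at $p=0$.

Surround each $I_N$ by a thin open complex rectangle $U_N$, symmetric about the real axis, and put $U=\bigcup U_N$. We can arrange that, for some $\beta>0$, the closure of $U_N$ has $|\mathrm{Im}\,k_n|<\beta$ for $n\le N$ and $\mathrm{Re}\sqrt{n^2-k^2}>2\beta$ for $n>N$.

Let $\mathcal U_\beta$ consist of the functions that vanish at $y=0,\pi$ and for which $\Psi/\cosh\beta s$ and $\Psi'/\cosh\beta s$ lie in $H^2$. Define $\mathcal F_\beta$ likewise, with $L^2$ and no boundary condition. Expand $\Psi=\sqrt{2/\pi}\sum\psi_n(s)\sin ny$ and define $a\in\mathbb C^{2N}$ by

$$
\psi_n=\frac{a_n+a_{-n}}{\sqrt{2k_n}},\qquad \psi_n'=ik_n\frac{a_n-a_{-n}}{\sqrt{2k_n}},\qquad n\le N .
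$$

Let $\mathcal G$ solve the flat equation with a source, subject to $a(0)=0$. For $n\le N$ it is integration from 0 against $\sin k_n(s-s')/k_n$. For $n>N$ it is the multiplier $(k^2-n^2-q^2)^{-1}$, which is $O((n^2+|q|^2)^{-1})$ for $|\mathrm{Im}\,q|\le2\beta$. Hence $\mathcal G:\mathcal F_\beta\to\mathcal U_\beta$ is bounded, and the same holds with $2\beta$.

The solutions in $\mathcal U_\beta$ are therefore exactly

$$
\Psi=\mathcal E(p)a(0),\qquad \mathcal E(p)=(1+\mathcal G\mathcal P(p))^{-1}\mathcal E(0),
$$

where $\mathcal E(0)a$ is the free propagating wave. We call them the propagating field. They include all bounded solutions. The operator $\mathcal E$ is holomorphic in $(p,k)$, and the resolvent identity gives

$$
\|\mathcal E(p)-\mathcal E(\tilde p)\|_{\mathbb C^{2N}\to\,\mathcal U_{2\beta}}\le C\sup_s\,e^{-\beta|s|}\sum_{j\le3}|\partial_s^j(p-\tilde p)(s)|. \tag{3.1}
$$

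Put $p_s=p(s+\cdot)$. Since $\Psi(s+\cdot)=\mathcal E(p_s)a(s)$ determines $\psi_n''(s)$, the amplitudes obey a closed equation $a'=\mathcal A(p_s)a$.

The Wronskian $\mathcal W=\int(\Psi^{(1)}\partial_x\Psi^{(2)}-\Psi^{(2)}\partial_x\Psi^{(1)})\,dz$ is conserved. It has the form $i\,a^{(1)T}\mathcal J(p_s)a^{(2)}$ with $\mathcal J$ antisymmetric. The only nonzero entries of $J=\mathcal J(0)$ are $J_{-n,n}=-J_{n,-n}=1$, $n>0$.

The matrix $V=(J^{-1}\mathcal J)^{1/2}$ satisfies $V^TJV=\mathcal J$, so we replace $a$ by $Va$. Because $\mathcal J'=-\mathcal A^T\mathcal J-\mathcal J\mathcal A$, no further derivatives of $p$ appear. We obtain the exact equation

$$
a'=A(p_s,k)\,a,\qquad A(0,k)=i\,\mathrm{diag}(k_n), \tag{3.2}
$$

in which $A$ is holomorphic and obeys the locality bound (3.1).

Write $X^\dagger=J^{-1}X^TJ$, and let $\sigma$ be the matrix that exchanges $n$ and $-n$. Call $X(k)$ *real* if $X(\bar k)=\sigma\overline{X(k)}\sigma$. Call it *admissible* if, in addition, $X^\dagger=-X$. Conservation of $\mathcal W$ and complex conjugation of (2.1) show that $A$ is admissible for real $p$. For real $k$ the flux is proportional to $\sum_{n>0}(|a_n|^2-|a_{-n}|^2)$.

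### 3.2. Grating and noise

Put $Q=4K$ and $\ell=2\pi/Q$, and take

$$
\eta=\mu h+\zeta,\qquad h(s)=2\sum_{j=1}^M\cos jQs .
$$

For $\zeta=\nu=0$ equation (3.2) is $\ell$-periodic. Its multipliers at $\mu=0$ are distinct, since $0<|k_n-k_m|<Q/2$ for $n\ne m$. For small $\mu$ its monodromy therefore has holomorphic eigenvectors $v_n(k)$ and $v_{-n}(k)=\sigma\overline{v_n(\bar k)}$. After division by $(v_{-n}^TJv_n)^{1/2}$ they form a real symplectic basis.

Floquet's theorem now gives a real, symplectic, periodic change of amplitudes, equal to $1+O(\mu)$, after which (3.2) reads

$$
a'=[A_0+F(\zeta,\nu)]\,a,\qquad A_0=i\,\mathrm{diag}(\kappa_n),\qquad F(0,0)=0. \tag{3.3}
$$

Here $\kappa_n=-\kappa_{-n}=k_n+O(\mu)$ is real for real $k$. The momentum transfers $\alpha_{nm}=\kappa_n-\kappa_m$ have the nonzero derivatives $k(1/k_n-1/k_m)+O(\mu)$. So, for thin rectangles,

$$
|\mathrm{Im}\,\alpha_{nm}(k)|\ge c\,|\mathrm{Im}\,k|,\qquad k\in U,\quad n\ne m. \tag{3.4}
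$$

The disorder is generated by independent vectors $\omega_j=(\omega_{j,1},\omega_{j,2})$, $j\in\mathbb Z$, uniform in $[-1,1]^2$. We denote the average by $\langle\cdot\rangle$ and the shift by $(S\omega)_j=\omega_{j+1}$. Fix a smooth nonzero $b\ge0$ supported in $(0,\ell)$, and put

$$
w_i(s)=\sum_j\omega_{j,i}\,b(s-j\ell),\qquad i=1,2 .
$$

Dependence on the disorder is measured with the distances

$$
d_s(\omega,\tilde\omega)=\sup_j\frac{|\omega_j-\tilde\omega_j|}{(1+|s-j\ell|)^{12}},\qquad d_{s'}\le(1+|s-s'|)^{12}d_s. \tag{3.5}
$$

Let $\mathcal B$ be the Banach algebra of continuous functions with $f(\omega,s+\ell)=f(S\omega,s)$ and finite norm

$$
\|f\|=\sup|f|+\sup\frac{|f(\omega,s)-f(\tilde\omega,s)|}{d_s(\omega,\tilde\omega)} .
$$

Let $\mathcal B^m$ consist of the functions whose $s$-derivatives up to order $m$ lie in $\mathcal B$. Let $\mathcal H$ be the real Banach space of bounded, holomorphic, admissible matrix functions on $U$ with entries in $\mathcal B$. On $U_N$ the matrices have size $2N$.

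By (3.1) and (3.5), the entries of $F(\zeta,\nu)$ are bounded in $\mathcal B$ on a complex ball of $(\mathcal B^3)^2$. They are holomorphic at each $(\omega,s)$, and hence in norm by Cauchy's estimates. Thus $F$ is a smooth map from small real pairs $(\zeta,\nu)$ into $\mathcal H$.

## 4. Independent control of inter-mode transitions

### 4.1. Response of the grating

By admissibility, all off-diagonal entries are determined by those with $1\le n\le|m|\le N$ and $m\ne n$. We call such a triple $r=(N,n,m)$ a *transition*. For real $k$ its momentum transfer $\alpha_r$ is strictly monotone and lies in $(0,Q/2)$.

Let $\mathcal M=\partial_\zeta F(0,0)$, and let $\Psi_m$ be the Bloch wave of the grating with amplitude vector $e^{i\kappa_ms}e_m$. For real $k$ and a Schwartz function $\zeta$ we have Hadamard's formula

$$
\widehat{(\mathcal M\zeta)}_r(\alpha_r,k)=-i\int\zeta\,(1+\mu^2h'^2)\,\partial_z\Psi_{-n}\,\partial_z\Psi_m\,dx=\sum_jB_{rj}(k)\,\hat\zeta(\alpha_r+jQ). \tag{4.1}
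$$

The derivatives are taken on the wall. The second equality defines $B_{rj}$ through the Fourier series of the periodic factor in the integrand.

It suffices to check the first equality for compactly supported $\zeta$. The first variation $\dot\Psi$ of $\Psi_m$ solves the wave equation and equals $-\zeta\partial_z\Psi_m$ on the wall. By Green's formula, the change of $\mathcal W(\Psi_{-n},\dot\Psi)$ from $-\infty$ to $+\infty$ is the integral in (4.1). By (3.1), this Wronskian equals $ie^{-i\kappa_ns}\dot a_n+o(1)$ at infinity. By (3.3), the change of $e^{-i\kappa_ns}\dot a_n$ is the left side of (4.1).

The first-order correction to $\Psi_m$ in $\mu$ has the value $-h\,\partial_z\Psi_m|_{\mu=0}$ at $z=0$. Solving for each harmonic shows that $\partial_z\Psi_m$ on the wall equals

$$
\frac{|m|\,e^{i\kappa_mx}}{\sqrt{\pi|k_m|}}\Big[1+\mu\cdot\mathrm{const}+\mu\sum_{0<|j|\le M}\Gamma_k(k_m+jQ)e^{ijQx}+O(\mu^2)\Big],
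$$

where $\Gamma_k(q)=\sqrt{q^2-k^2}\,\coth(\pi\sqrt{q^2-k^2})$. Hence, for $1\le j\le M$,

$$
B_{rj}=-\frac{i\mu\,n|m|}{\pi\sqrt{k_n|k_m|}}\,\big[\Gamma_k(jQ+k_n)+\Gamma_k(jQ-k_m)\big]+O(\mu^2). \tag{4.2}
$$

### 4.2. Inversion of the response

Several transitions, each at its own $k$, may share one momentum transfer $q=k_n-k_m$. On a flat background they are all driven by the same harmonic $\hat\zeta(q)$. The grating separates them, because of the following fact.

*For fixed $q$, the square brackets in (4.2) belonging to these transitions are linearly independent sequences in $j\ge1$.*

To prove this, put $k_*=(k_n+k_m)/2\ge0$. The bracket is the value at $t=jQ+q/2$ of the meromorphic function

$$
\Gamma_k(t+k_*)+\Gamma_k(t-k_*).
$$

Any linear combination of these functions, divided by $t$, is bounded and holomorphic for $\mathrm{Re}\,t>3K$. If it vanishes on an arithmetic progression, its zeros violate the Blaschke condition, so it vanishes identically.

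The displayed function has a pole at $t=k_*+i\sqrt{l^2-k^2}$ for every integer $l>k$. Take $l>K^2$. A transition with data $(\tilde k,\tilde k_*)$ can have the same pole only if $\tilde k_*=k_*$ and $l^2-k^2=\tilde l^2-\tilde k^2$ for some integer $\tilde l$. The second condition forces $\tilde k=k$. But $k$, $k_*$ and $q$ determine the transition. Each function thus has a pole of its own, which proves independence.

Choose closed intervals $I_N'\subset U_N$ that contain $I_N$ in their interiors, and let $I'$ be their union. Call $r$ *active* at $q$ if $q\in\alpha_r(I_N')$.

At $\mu=0$, each $q$ has a closed neighbourhood in which no further transition becomes active. On a small enough such neighbourhood, finitely many columns $j$ already give full row rank for the transitions active at $q$. A finite cover of the compact set $\bigcup_r\alpha_r(I_N')$ fixes $M$. By (4.2), the same properties hold for $B/\mu$ when $\mu>0$ is small.

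On each neighbourhood take a smooth right inverse, extend it by zero to inactive $r$, and glue with a partition of unity. This gives smooth functions $D_{jr}$, compactly supported in $\alpha_r(U_N\cap\mathbb R)$, such that

$$
\sum_{j=1}^MB_{\tilde rj}(k)\,D_{jr}(\alpha_{\tilde r}(k))=\delta_{\tilde rr},\qquad k\in I'_{\tilde N}. \tag{4.3}
$$

For $Z\in\mathcal H$ define a wall correction by

$$
\mathcal KZ(s)=2\,\mathrm{Re}\sum_{j,r}e^{ijQs}\int ds'\int\frac{dq}{2\pi}\,e^{iq(s-s')}D_{jr}(q)\,Z_r(s',\alpha_r^{-1}(q)).
$$

Integration by parts in $q$ and Cauchy's estimates give decay faster than any power of $|s-s'|$. By (3.5), $\mathcal K:\mathcal H\to\mathcal B^m$ is bounded for every $m$.

The operators $\mathcal K$ and $\mathcal M$ act on each realization separately. Suppose that $Z$ has compact support in $s$. Then $H=Z-\mathcal M\mathcal KZ$ decays rapidly, and (4.1) and (4.3) give

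$$
\hat H_{nm}(\alpha_{nm}(k),k)=0,\qquad k\in I',\quad n\ne m. \tag{4.4}
$$

The complex conjugate term in $\mathcal KZ$ does not contribute here, because its frequencies lie in $(-Q/2,0)$ modulo $Q$.

## 5. Decoupling of the channels in all orders

### 5.1. A family of decoupled systems

Every real function in $C_c^\infty(\mathbb R)$ has an *almost analytic* extension [15]. This is a smooth extension, supported arbitrarily near the original support, whose derivative $\bar\partial=\partial/\partial\bar k$ is $O(|\mathrm{Im}\,k|^m)$ for every $m$. It can be chosen to commute with complex conjugation.

We work on one rectangle $U_N$. Choose such a function $\chi$, compactly supported in $U_N$ and equal to 1 on a complex neighbourhood of $I_N$. Its support should meet the real axis only in the interior of $I_N'$. Choose further such functions $\chi_n$, supported in the interior of $\{\chi=1\}$, with

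$$
\chi_n(k)=\sqrt{6\ell}\,f_n(k)/|\hat b(2\kappa_n)|,\qquad k\in I_N. \tag{5.1}
$$

The denominator is nonzero because $b\ge0$ and $2\kappa_n\ell<\pi$.

Let $P_n$ project on the components $\pm n$. Let $\mathcal Cf(k)=\pi^{-1}\int f(k')(k-k')^{-1}d^2k'$ be the Cauchy transform, which inverts $\bar\partial$. Given small $H\in\mathcal H$ and $\epsilon$, we seek $G=1+Y$ and a diagonal $\Lambda=A_0+\lambda$ such that

$$
Y=\mathcal C(GR),\qquad \lambda=\mathcal C\,\Sigma^{\rm diag}, \tag{5.2}
$$

where

$$
\Sigma=\bar\partial\chi\;G^\dagger HG-\epsilon w_1\sum_n\bar\partial\chi_n\,P_nG^\dagger\sigma GP_n ,
$$

and $R$ is the bounded off-diagonal solution of

$$
R'-[\Lambda,R]=\Sigma^{\rm off}. \tag{5.3}
$$

The unknowns are $C^1$ functions of $k\in\mathbb C$, bounded with their first derivatives. The matrix $Y$ is real with entries in $\mathcal B^1$. The matrix $\lambda$ is admissible with entries in $\mathcal B$.

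**(a) Solvability.** An admissible diagonal matrix is imaginary for real $k$. Hence $|\mathrm{Re}\,\lambda_{nn}|\le\|\lambda\|_{C^1}|\mathrm{Im}\,k|$. By (3.4), each entry of (5.3) has the form $(\partial_s-i\alpha(s))R_{nm}=\Sigma_{nm}$, where $\mathrm{Im}\,\alpha(s)$ has a fixed sign and modulus at least $c|\mathrm{Im}\,k|$.

Integrate from the appropriate end of the line and use (3.5). The inverse operator $\mathcal B\to\mathcal B^1$ then has norm at most

$$
C\int_0^\infty(1+s)^{13}e^{-c|\mathrm{Im}\,k|s}ds\le C|\mathrm{Im}\,k|^{-14}.
$$

By the resolvent identity, its derivatives of any order in $\lambda$ and of first order in $k$ are also bounded by negative powers of $|\mathrm{Im}\,k|$. The factors $\bar\partial\chi$ and $\bar\partial\chi_n$ absorb all these powers. So $R$, set to zero on the real axis, is $C^1$ and compactly supported in $k$, and it depends smoothly on $(Y,\lambda,H,\epsilon)$.

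The transform $\mathcal C$ is bounded on $C^1$ functions with a fixed compact support. All the operations preserve reality, and $\Sigma$ and $R$ are admissible. The right sides of (5.2) therefore define a smooth map into the space of unknowns. This map vanishes identically when $H=0$ and $\epsilon=0$. The implicit function theorem gives a small solution, smooth in $(H,\epsilon)$.

Since $\bar\partial G=GR$, we have $\bar\partial(GG^\dagger)=G(R+R^\dagger)G^\dagger=0$. Also $G\to1$ at infinity, so $G^\dagger=G^{-1}$ by Liouville's theorem.

**(b) Holomorphy.** Put $\Pi_n=GP_nG^{-1}$ and define $\Phi$ on $U$ by

$$
A_0+\Phi(H,\epsilon)=G\Lambda G^{-1}+G'G^{-1}+(1-\chi)H+\epsilon w_1\sum_n\chi_n\Pi_n\sigma\Pi_n. \tag{5.4}
$$

Applying $\bar\partial$ to the first two terms on the right gives

$$
G\big(R'-[\Lambda,R]+\bar\partial\lambda\big)G^{-1}=G\Sigma G^{-1}=\bar\partial\chi\,H-\epsilon w_1\sum_n\bar\partial\chi_n\,\Pi_n\sigma\Pi_n .
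$$

On the support of $\chi_n$ we have $\bar\partial\chi=0$. There $\Sigma$, and hence $R$, commutes with every $P_m$, so $\bar\partial\Pi_n=G[R,P_n]G^{-1}=0$. The derivative of the last two terms of (5.4) thus cancels the expression above. It follows that $\Phi$ is a smooth map into $\mathcal H$, with $\Phi(0,0)=0$.

**(c) Decoupling.** For $k\in I$, substitute $a=G\tilde a$ in $a'=(A_0+\Phi)a$. The new coefficient $\Lambda+\epsilon w_1\sum\chi_nP_nG^{-1}\sigma GP_n$ is block diagonal. Its $n$-th block gives

$$
\begin{pmatrix}\tilde a_n\\ \tilde a_{-n}\end{pmatrix}'=\begin{pmatrix}i(\kappa_n+u)&v\\ \bar v&-i(\kappa_n+u)\end{pmatrix}\begin{pmatrix}\tilde a_n\\ \tilde a_{-n}\end{pmatrix}, \tag{5.5}
$$

with $u$ real. When $H=O(\epsilon)$,

$$
v=t\,(w_1+v_1),\qquad t=\epsilon\chi_n(k),\qquad \|u\|+\|v_1\|\le C\epsilon. \tag{5.6}
$$

The factor $t$ multiplies the whole backscattering amplitude, including all its higher-order corrections.

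### 5.2. Construction of the wall

It remains to realize one of these systems by a wall. We first show that

$$
\partial_H\Phi(0,0)\,H=H\qquad\text{whenever}\quad H=Z-\mathcal M\mathcal KZ. \tag{5.7}
$$

For nonreal $k$, let $X$ be the bounded off-diagonal solution of $X'-[A_0,X]=H^{\rm off}$. Linearizing (5.2)–(5.4) gives $\dot\lambda=\chi H^{\rm diag}$, $\dot Y=\mathcal C(X\bar\partial\chi)$ and

$$
\partial_H\Phi(0,0)\,H=\dot\lambda+\dot Y'-[A_0,\dot Y]+(1-\chi)H .
$$

Fix a realization, and suppose first that $Z$ has compact support in $s$. The jump of $X_{nm}$ across the real $k$-axis is $\pm e^{i\alpha_{nm}s}\hat H_{nm}(\alpha_{nm},k)$. It vanishes on $I'$ by (4.4). By Morera's theorem $X$ is holomorphic near the support of $\chi$. Hence $\dot Y=\chi X$, and (5.7) follows.

For general $Z$, cut it off in $s$ and let the cutoff tend to 1. Dominated convergence applies, by (3.1), the decay of the kernel of $\mathcal K$, and the bound $|X|\le C/|\mathrm{Im}\,k|$.

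Now consider the equation in $\mathcal H$

$$
\Phi(Z-\mathcal M\mathcal KZ,\epsilon)-F(-\mathcal KZ,\epsilon w_2)=0. \tag{5.8}
$$

By (5.7), its derivative in $Z$ at the origin is the identity. It therefore has a smooth solution $Z(\epsilon)=O(\epsilon)$. The required wall is

$$
\eta=\mu h-\mathcal KZ(\epsilon),\qquad \nu=\epsilon w_2. \tag{5.9}
$$

Its exact mode equation (3.3) is equivalent to (5.5), which proves **(i)**. The wall is smooth, and $\|\xi\|_{C^3}=O(\mu)$ once $\epsilon$ is small enough.

The stretching $\nu$ destroys the long-range order of the grating. In the coordinate $x$, cell $j$ has length $\ell+\epsilon\omega_{j,2}\int b$. These lengths are independent and have a density. With the stationary choice of origin, the cells and their marks $\omega_j$ form a non-lattice marked renewal process, which is mixing by the renewal theorem [16].

The wall is a translation-covariant function of this process, so it is stationary and mixing. The choice of origin replaces the law of $\omega$ by an equivalent one, so almost sure statements are unaffected. Finally, $x(s)/s\to1$ almost surely, and Lyapunov exponents per unit $x$ and per unit $s$ agree.

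## 6. Mode localization lengths

If $t=0$, then $\gamma_n=0$. Assume that $t\ne0$ and write $\kappa=\kappa_n$. The usual weak-disorder expansion [17] is not sufficient here. Near a mobility edge $t$ is far smaller than $u$, and the coefficients depend on all the $\omega_j$, on both sides of $s$.

We replace $\kappa$ by $\kappa+E$ in (5.5) and call the resulting exponent $\gamma(E)$. We compute it at $E=i\tau$, with $\tau=t^8$, and then return to $E=0$.

### 6.1. Weakly damped channel

The ratio $\rho=\tilde a_n/\tilde a_{-n}$ satisfies

$$
\rho'=2i(\kappa+i\tau+u)\rho+v-\bar v\rho^2, \tag{6.1}
$$

and consequently

$$
(1-|\rho|^2)'=4\tau|\rho|^2-2\,\mathrm{Re}(\bar v\rho)(1-|\rho|^2).
$$

The flow maps the closed unit disc strictly inside itself, and it preserves the smaller disc $1-|\rho|^2\ge\tau$. By contraction in the hyperbolic metric, exactly one solution stays in the unit disc for all $s$, and it lies in the smaller disc.

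For this solution $|\tilde a_{-n}|^2-|\tilde a_n|^2$ grows exponentially. Hence $\gamma(i\tau)$ is the mean of $(\ln|\tilde a_{-n}|)'=\tau+\mathrm{Re}(\bar v\rho)$. Define

$$
e(s,s')=\exp\Big(2i\int_s^{s'}(\kappa+i\tau+u)\Big),\qquad \Theta_f(s)=\int_s^\infty f(s')\,e(s,s')\,ds' .
$$

Insert the integral form of (6.1) and use invariance under $S$. This gives

$$
\gamma(i\tau)=\tau+\frac1\ell\,\mathrm{Re}\int_0^\ell\big\langle(v-\bar v\rho^2)(s)\,\Theta_{\bar v}(s)\big\rangle\,ds. \tag{6.2}
$$

Let $\langle\cdot\rangle_j$ denote the average over the $\omega_l$ with $l\ge j$. Let $\delta_j\varphi$ be the largest change of $\varphi(\omega)$ when only these variables are altered. Put

$$
[\varphi]=\sup|\varphi|+\sup_{j\ge0}(1+j)^3\delta_j\varphi .
$$

**(a) The ratio $\rho$ depends weakly on the disorder to its right.** On the smaller disc, the derivative of the flow over a distance $D$ is at most $e^{C|t|D}$, by (6.1). It is also at most $1/\tau$, by the Schwarz–Pick lemma. Using the first bound for $D\le1/|t|$ and the second otherwise, we find that it is at most $C(1+D)^8$. Variation of constants then gives, for $0\le s\le\ell$ and $j\ge0$,

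$$
\delta_j\rho(s)\le C\epsilon\int_0^\infty\frac{(1+D)^8\,dD}{(1+j+D)^{12}}\le\frac{C\epsilon}{(1+j)^3}. \tag{6.3}
$$

**(b) Averages of $\Theta_f$ are bounded independently of $\tau$.** We claim that, for $f\in\mathcal B$,

$$
|\langle\varphi\,\Theta_f(0)\rangle_0|\le C[\varphi]\,\|f\|,\qquad |\langle\Theta_{w_1}(0)\rangle_0|\le C\epsilon. \tag{6.4}
$$

Write $\Theta=\Theta_f(0)$. Let $\Upsilon$ be the supremum of $|\langle\varphi\Theta\rangle_0|$ over $\omega$ and over $[\varphi]\le1$, and let $\Upsilon_0=\sup|\langle\Theta\rangle_0|$. Both are finite because $\tau>0$. We use the identity

$$
\Theta=\int_0^{j\ell}f(s)\,e(0,s)\,ds+e(0,j\ell)\;\Theta\circ S^j. \tag{6.5}
$$

First, $e(0,j\ell)$ is the product of its value at $\omega_l=0$ ($l\ge j$) and a factor $1+\varphi_j\circ S^j$. Since $\|u\|\le C\epsilon$, we have $[\varphi_j]\le C\epsilon$ uniformly in $j$. Therefore

$$
|\langle\Theta\rangle_j|\le j\ell\|f\|+\Upsilon_0+C\epsilon\Upsilon .
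$$

Expand $\varphi=\langle\varphi\rangle_0+\sum_{j\ge1}(\langle\varphi\rangle_j-\langle\varphi\rangle_{j-1})$. The $j$-th term is at most $j^{-3}[\varphi]$ and does not depend on the $\omega_l$ with $l\ge j$. Summation gives

$$
\Upsilon\le C(\|f\|+\Upsilon_0+\epsilon\Upsilon). \tag{6.6}
$$

Second, let $\omega$ and $\tilde\omega$ agree for $l\ge0$, and put $\Delta=2\int_0^\infty(u(\tilde\omega,s)-u(\omega,s))\,ds$. The part of this integral beyond $s$ is $O(\epsilon(1+s)^{-11})$. Hence

$$
|\Theta(\tilde\omega)-e^{i\Delta}\Theta(\omega)|\le m_1+C\epsilon\|f\|,\qquad m_1=\sup\int_0^\infty|f(\tilde\omega,s)-f(\omega,s)|\,ds,
$$

where the supremum is over such pairs. As a function of the common variables, $\Delta$ satisfies $[e^{i\Delta}-1]\le C\epsilon$. To bound $\delta_j\Delta$, split its integral at $s=j\ell/2$. So the oscillation of $\langle\Theta\rangle_0$ is at most $m_1+C\epsilon(\|f\|+\Upsilon)$.

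Third, the full average of (6.5) with $j=1$ gives

$$
|1-e^{2i(\kappa+i\tau)\ell}|\;|\langle\Theta\rangle|\le m_2+C\epsilon(\|f\|+\Upsilon),\qquad m_2=\int_0^\ell|\langle f\rangle|\,ds .
$$

The factor on the left is bounded below, because $2\kappa\ell$ stays in a compact subset of $(0,\pi)$. Together with the oscillation bound this yields

$$
\Upsilon_0\le C(m_1+m_2+\epsilon\|f\|+\epsilon\Upsilon). \tag{6.7}
$$

In general $m_1+m_2\le C\|f\|$, while for $f=w_1$ both terms vanish. For small $\epsilon$, (6.6) and (6.7) imply (6.4).

**(c) Evaluation.** In (6.2) split

$$
\Theta_{\bar v}(s)=\int_s^\ell\bar v(s')e(s,s')\,ds'+e(s,\ell)\,\Theta_{\bar v}(\ell).
$$

By (5.6) and (6.3), $(v-\bar v\rho^2)(s)\,e(s,\ell)=t\,\varphi\circ S$, where $|\varphi|\le C$ and $[\varphi-\langle\varphi\rangle_0]\le C\epsilon$. Also $\Theta_{\bar v}=t\Theta_{w_1}+t\Theta_{\bar v_1}$. By (6.4), the second part contributes $O(t^2\epsilon)$.

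The first part contributes to the integrand

$$
t^2\big\langle\omega_{0,1}^2(1-\rho^2(s))\big\rangle\,b(s)\int_s^\ell b(s')e^{2i\kappa(s'-s)}ds'+O(t^2\epsilon).
$$

Within the cell, $\rho(s)=e^{2i\kappa s}\rho(0)+O(\epsilon)$. Since $\langle\rho^2(\ell)\rangle=\langle\rho^2(0)\rangle$ and $e^{4i\kappa\ell}$ stays away from 1, we get $\langle\rho^2(0)\rangle=O(\epsilon)$. By (6.3), $\rho(0)$ is independent of $\omega_0$ up to $O(\epsilon)$. The average above is therefore $1/3+O(\epsilon)$.

The real part of the remaining double integral is $|\hat b(2\kappa)|^2/2$. Thus

$$
\gamma(i\tau)=t^2\Big[\frac{|\hat b(2\kappa)|^2}{6\ell}+O(\epsilon)\Big]. \tag{6.8}
$$

### 6.2. Removal of the damping

For real $E$, the phase defined by $\rho=e^{2i\phi}$ obeys

$$
\phi'=\kappa+E+u+\mathrm{Im}(ve^{-2i\phi}).
$$

Its rotation number $\mathcal N(E)=\lim\phi(s)/s$ is non-random and nondecreasing, and it equals $\kappa+E+O(\epsilon)$.

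With $E$ as the spectral parameter, (5.5) is an ergodic Dirac equation with bounded coefficients, so the Thouless formula applies [18]. It states that $\gamma(E)$ is subharmonic and that its Riesz measure is the density of states $d\mathcal N/\pi$. Since $\gamma(\bar E)=\gamma(E)=|\mathrm{Im}\,E|+O(1)$, it gives

$$
\gamma(i\tau)-\gamma(0)=\frac1{2\pi}\int\ln\Big(1+\frac{\tau^2}{E^2}\Big)\,d\mathcal N(E). \tag{6.9}
$$

We bound $d\mathcal N$ by Wegner's device of trading a shift of energy for a shift of the disorder [19].

Smoothness in $\epsilon$ gives $u=\epsilon u_1+O(\epsilon^2)$ in $\mathcal B$. The function $u_1$ is linear in $\omega$, because it is obtained from $w_1$ and $w_2$ by non-random linear operators.

Consider the constant sequence $\mathbf e$ with $\mathbf e_j=(0,1)$. For it all coefficients are $\ell$-periodic and $v=0$. Also $\mathcal KZ=0$, since the $D_{jr}$ vanish near $Q\mathbb Z$. Thus $\exp(i\int_0^\ell(\kappa+u))$ is the Floquet multiplier of the stretched grating. At $\mu=0$ this multiplier is $\exp(ik_n(\ell+\epsilon\int b))$. Hence, for small $\mu$,

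$$
\int_0^\ell u_1(\mathbf e,s)\,ds=k_n\!\int b+O(\mu)\ge c. \tag{6.10}
$$

For small $\theta>0$, obtain $\omega^\theta$ by adding $\theta$ to every $\omega_{j,2}$, modulo 2. This preserves the probability measure. Call a cell *good* if no variable within $\theta^{-1/2}$ cells of it wraps around. The other cells have density at most $C\theta^{1/2}$. In a good cell,

$$
u(\omega^\theta)-u(\omega)=\epsilon\theta\,u_1(\mathbf e)+O(\epsilon\theta^6+\epsilon^2\theta),\qquad v(\omega^\theta)-v(\omega)=O(\epsilon^2\theta).
$$

Interpolate linearly between the phase equations for $(\omega,E+c_1\epsilon\theta)$ and $(\omega^\theta,E)$. The derivative of the phase at the end of a cell is the integral of the change of the right side, taken with a weight $1+O(\epsilon)$. By (6.10), it is positive in a good cell if $c_1>0$ is small.

In any other cell the two final phases differ by less than $\pi$. The cell maps are increasing and commute with $\phi\mapsto\phi+\pi$. Therefore

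$$
\mathcal N(E+c_1\epsilon\theta)\le\mathcal N(E)+C\theta^{1/2}.
$$

Combined with $\mathcal N=\kappa+E+O(\epsilon)$, this shows that $\mathcal N(E)-\mathcal N(-E)\le C(E/\epsilon)^{1/2}+2E$ for all $E>0$. Integration by parts in (6.9) now gives

$$
0\le\gamma(i\tau)-\gamma(0)\le C(\tau/\epsilon)^{1/2}\le Ct^2\epsilon^{3/2}.
$$

Together with (6.8) and (5.1), this proves (2.2).

## 7. Mobility edges and step-wise transmittance

For a finite sample, cut off $\nu$ smoothly in the leads, just outside the sample. Compare its equation (3.2) with a reference equation that uses the infinite wall inside the sample and the flat wall outside. By (3.1), the coefficients differ by $O(\mu e^{-\beta D})$, where $D$ is the distance to the nearer end.

By (5.5), reference solutions grow at most like $e^{C\epsilon D}$, and $C\epsilon\ll\beta$. Apply variation of constants on each side of the midpoint. Up to diagonal unitary factors, the transfer matrix is

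$$
(1+O(\mu))\;\mathcal D_L\;(1+O(\mu)),
$$

where $\mathcal D_L$ is the block-diagonal propagator of (5.5). The errors are uniform in $L$ and $\omega$.

A flux-conserving transfer matrix has singular values $e^{\pm x_n}$, and $T_n=\cosh^{-2}x_n$ [20]. The numbers $x_n$ thus differ from those of $\mathcal D_L$ by $O(\mu)$.

The $g(k)$ blocks with $f_n(k)=0$ are unitary. They give $T_n\ge1-O(\mu^2)$ at every length. Each remaining block has $x_n/L\to\gamma_n>0$ almost surely. Choosing $\mu$ small in terms of $\delta$ completes the proof of **(ii)** and **(iii)**.

Every closed set is the zero set of a smooth function. Each channel can therefore be given any closed subset of $I_N$ as its exact set of transparency. Three cases illustrate this freedom.

**(a) Complete transparency.** Take all $f_n=0$. The wall is random and mixing, yet no mode is localized at any $k\in I$, however many modes propagate.

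**(b) Arbitrary staircases.** Let $g$ be any upper semicontinuous integer-valued function with $0\le g\le N$ on $I_N$. Choose $f_n$ to vanish exactly where $g\ge N+1-n$. Then the highest $g(k)$ channels are transparent and the others are localized. In particular, this realizes the non-monotonic staircase proposed in [2], which in our units reads

$$
g(k)=\lfloor k\rfloor-\lfloor k/\alpha_c\rfloor,\qquad \alpha_c>1,
$$

with the upper value taken at each jump. Every step down inside $I$ is then a true mobility edge.

**(c) Independent modes.** In the Born theory of [2], backscattering within mode $n$ at $k$ is governed by the single number $W(2k_n)$. The same number governs backscattering within mode $m$ at $(k^2+m^2-n^2)^{1/2}$, so the two vanish together. The wall (5.9) is free of this constraint. For example, all odd channels can be transparent and all even channels localized throughout $I$.

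The result has several limits. The cutoffs are excluded, and $\epsilon_0$, which depends on $I$, $\delta$ and the $f_n$, is not estimated numerically. The localization length diverges at a mobility edge, so resolving a step more finely requires a longer sample. Finally, the wall (5.9) is a nonlinear function of the noise, and we make no claim of exact transparency for the Gaussian profiles of [2].

## References

[1] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82** (1999) 4062.

[2] F. M. Izrailev and N. M. Makarov, J. Phys. A **38** (2005) 10613.

[3] F. M. Izrailev, A. A. Krokhin and N. M. Makarov, Phys. Rep. **512** (2012) 125.

[4] L. Tessieri, J. Phys. A **35** (2002) 9585; E. Gurevich and O. Kenneth, Phys. Rev. A **79** (2009) 063617; P. Lugan et al., Phys. Rev. A **80** (2009) 023605.

[5] C. Vanoni et al., *Effective delocalization in the one-dimensional Anderson model with stealthy disorder*, preprint (2025).

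[6] S. Yuan, C. Vanoni and S. Torquato, arXiv:2610.02501.

[7] O. Dietz et al., Phys. Rev. B **86** (2012) 201106(R).

[8] J. Doppler et al., New J. Phys. **16** (2014) 053026.

[9] C. G. King, S. A. R. Horsley and T. G. Philbin, Phys. Rev. Lett. **118** (2017) 163201.

[10] A.-S. Bonnet-Ben Dhia and S. A. Nazarov, Acoust. Phys. **59** (2013) 633; L. Chesnel, arXiv:2511.09172.

[11] A. Avila, J. Amer. Math. Soc. **28** (2015) 579.

[12] V. E. Zakharov and S. V. Manakov, Funct. Anal. Appl. **19** (1985) 89; R. Beals and R. R. Coifman, Physica D **18** (1986) 242.

[13] L. Nirenberg, Lecture Notes in Math. **192** (1971) 97; A. Avila and R. Krikorian, Invent. Math. **202** (2015) 271.

[14] K. Kirchgässner, J. Differential Equations **45** (1982) 113; A. Mielke, J. Differential Equations **65** (1986) 68.

[15] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), ch. 8.

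[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II (Wiley, 1971), ch. XI; H. Totoki, Z. Wahrsch. Verw. Gebiete **15** (1970) 157.

[17] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992); V. Chulaevsky and T. Spencer, Commun. Math. Phys. **168** (1995) 455.

[18] W. Craig and B. Simon, Duke Math. J. **50** (1983) 551. For Dirac operators, see C. Sadel and H. Schulz-Baldes, arXiv:0902.1935, and S. Zalczer, arXiv:2109.14246.

[19] F. Wegner, Z. Phys. B **44** (1981) 9.

[20] C. W. J. Beenakker, Rev. Mod. Phys. **69** (1997) 731.
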